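\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\catC}{\cat{C}}
\newcommand{\catD}{\cat{D}}
\newcommand{\alg}{\ensuremath{\mathcal{A}}}
\newcommand{\HMod}{\ensuremath{\cat{Hilb}_{\alg}}}
\newcommand{\HModc}{\ensuremath{\cat{Hilb}_{C_0(X)}}}
\newcommand{\inprod}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ISub}{ISub}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{A Giraud theorem for Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
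\begin{abstract}
We characterise the categories of Hilbert modules over arbitrary C*-algebras, with nonexpansive module maps as morphisms, by axioms that mention no norm, no linear structure, and no adjoints.
Five axioms on direct sums and the existence of a generator single out certain reflective subcategories, as in the theorems of Giraud and Gabriel--Popescu. A local compactness condition singles out the full categories of Hilbert modules.
Adding a tensor product characterises the monoidal categories of Hilbert $C_0(X)$-modules for all locally compact Hausdorff spaces $X$, with $X$ recovered from the subunits.
\end{abstract}
\begin{keyword}
Hilbert module \sep C*-algebra \sep Monoidal category \sep Subunit \sep Giraud theorem
\MSC[2020]{18M40, 46L08, 46M15}
\end{keyword}
\end{frontmatter}

\section{Introduction}

Giraud's theorem recognises categories of sheaves by a few exactness properties~\cite[C2.2.8]{johnstone}, and the Gabriel--Popescu theorem does the same for localisations of module categories~\cite{gabrielpopescu}. In neither case is the site or the ring part of the hypothesis: it is extracted from the category. This article proves theorems of that kind for Hilbert C*-modules.

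The question comes from tensor topology. Enrique Moliner, Heunen and Tull~\cite{tensortopology} find a base space inside a monoidal category by means of its \emph{subunits}. A leading example of theirs is the category $\HModc$ of Hilbert modules over a locally compact Hausdorff space $X$ and nonexpansive maps, and they ask for structure theorems in the spirit of Giraud's. Barbosa and Heunen~\cite{barbosaheunen} have since represented suitable monoidal categories as sheaves of local ones, which leaves open how to recognise $\HModc$ itself.

Over a single point the answer is known. Heunen and Kornell characterised the dagger category of Hilbert spaces~\cite{heunenkornell}, Lack and Tobin removed the tensor product~\cite{lacktobin}, and Heunen, Kornell and van der Schaaf treated nonexpansive maps, naming Hilbert modules as a further target~\cite{hks}. Their methods do not reach a space like $[0,1]$. They rest on orthogonal complements, in the form of dagger kernels, which Hilbert $C_0(X)$-modules only have if $X$ is totally disconnected~\cite[Section~10]{heunenreyes}. They also use Sol\`er's theorem, which concerns division rings. Its replacement by Di Meglio and Heunen~\cite{dimeglioheunen} makes the scalars monotone complete, which $C[0,1]$ is not. Indeed, morphisms in $\HModc$ need not have adjoints at all.

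We therefore assume no dagger. The only structure is a direct sum $\oplus$, and we call a category \emph{Pythagorean} when this satisfies five axioms. We prove the following.
\begin{itemize}
\item The Pythagorean categories with a tame generator are exactly the isometric localisations of categories $\HMod$ of Hilbert modules over C*-algebras (Theorem~\ref{thm:giraud}).
\item Those with a locally compact generator are exactly the categories $\HMod$ themselves (Theorem~\ref{thm:main}). Here $\alg$ need not be commutative, unital, or separable.
\item Three conditions on a tensor product then characterise the braided monoidal categories $\HModc$, and the subunits give back $X$ (Theorem~\ref{thm:tensor}).
\end{itemize}
Addition, the complex numbers, the norm, its completeness, and adjoints are all derived. Over a point this gives a characterisation of Hilbert spaces that needs no dagger.

The closest earlier result is due to Henry~\cite{henry}, who characterises categories of Hilbert modules among C*-categories equipped with a completeness structure, by having enough absolutely compact morphisms. There the Banach space structure, the involution and the C*-identity are hypotheses. Similarly, Blecher~\cite{blecher} recognises individual Hilbert modules without using inner products, but starts from Banach modules over a given C*-algebra.

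Two ideas replace orthogonal complements and Sol\`er's theorem. The first is that every nonexpansive map, adjointable or not, has a \emph{defect} that completes it to an isometry. Its universal property is related to dilators in dagger categories~\cite{dilators} and to quotients in effectus theory~\cite{effectus}. The second is a fixed point equation, modelled on the iterative midpoint algebras of Escard\'o and Simpson~\cite{escardosimpson}. Applied to a shift it produces one geometric series, and this suffices to exclude infinitesimals and to make all Cauchy sequences converge.

\subsubsection*{Structure of article}

Section~\ref{sec:axioms} states the axioms, and Section~\ref{sec:examples} verifies them for Hilbert modules. Sections~\ref{sec:defects} and~\ref{sec:superposition} derive addition and a parallelogram law. Section~\ref{sec:completeness} turns these into a complete norm, and Section~\ref{sec:adjoints} produces C*-algebras. The three theorems above are proved in Sections~\ref{sec:representation}, \ref{sec:support} and~\ref{sec:tensor}. The standard facts about C*-algebras that we use, labelled (F1)--(F6), are stated in~\ref{sec:facts}.

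\subsubsection*{Further directions}

We characterise the category of all nonexpansive module maps, which is the one used in~\cite{tensortopology}. The adjointable maps can be defined inside it (Remark~\ref{rem:adjointable}), but we do not give axioms for the dagger category they form on their own. We also leave open the classification of isometric localisations, and the extension of Theorem~\ref{thm:tensor} to fields of Hilbert spaces over arbitrary locales.

\section{Axioms}\label{sec:axioms}

Categories are locally small, diagrams are small, and composition is written by juxtaposition. Let $\catC$ have a symmetric monoidal structure $(\oplus,0)$, with symmetry $\tau$, whose unit is a zero object. There are then natural injections $\iota_1,\iota_2$ into $A \oplus B$ and projections $p_1,p_2$ out of it, and $p_k\iota_l$ is the identity if $k=l$ and zero otherwise.

Suppose the projections are jointly monic. For $f \colon A \to B$ and $g \colon A \to C$, write $f \perp g$ when there is a morphism $(f,g) \colon A \to B \oplus C$ with components $f$ and $g$. For Hilbert spaces this means $\|fx\|^2+\|gx\|^2 \leq \|x\|^2$. The relation $\perp$ is symmetric, $f \perp 0$ always holds, and $f \perp g$ implies $cfk \perp gk$. Moreover $((f,g),k)$ exists if and only if $(f,(g,k))$ does. We use these rules without comment.

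\begin{definition}
A morphism $m$ is an \emph{isometry} when $mk \perp g$ implies $k \perp g$. A \emph{defect} of $f \colon A \to B$ is an epimorphism $f^\perp \colon A \to D_f$ such that $g \perp f$ if and only if $g$ factors through $f^\perp$.
\end{definition}

Defects are unique up to unique isomorphism, and $f \perp f^\perp$.

\begin{definition}\label{def:pythagorean}
A symmetric monoidal category $(\catC,\oplus,0)$ is \emph{Pythagorean} when it satisfies the following.
\begin{enumerate}
\item[(P1)] \emph{Sums.} The unit $0$ is a zero object, the injections are jointly epic, and the projections are jointly monic.
\item[(P2)] \emph{Superposition.} There are automorphisms $h$ of $A \oplus A$ and $\omega$ of $A$, natural in $A$, with $h^2=1$ and $h\tau h = 1 \oplus \omega^2$.
\item[(P3)] \emph{Defects.} Every morphism $f$ has a defect, and $(f,f^\perp)$ is an isometry. The defect of an identity is zero.
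\item[(P4)] \emph{Unions.} Every directed diagram of isometries has a colimit in $\catC$ whose legs are isometries.
\item[(P5)] \emph{Iteration.} Write $f \boxplus g = p_1 h (f \oplus g) h \iota_1$ for parallel $f$ and $g$. For every $f \colon A \to A$ there is $u \colon A \to A$ with $u = 1 \boxplus fu$.
\end{enumerate}
\end{definition}

Axioms (P1) and (P4) have close counterparts in~\cite{heunenkornell,hks}. Axiom (P2) is the familiar equation for the Hadamard gate; similar equations are imposed on rig categories in~\cite{roots}. Next we say what it means to generate such a category.

\begin{definition}
A set of morphisms into $B$ \emph{covers} $B$ when every isometry through which they all factor is invertible. A morphism is \emph{dilatable} when it is a split monomorphism followed by a split epimorphism. A morphism $x$ is \emph{tame} when $fx$ is dilatable for every $f$. An object $G$ is a \emph{tame generator} when every object $B$ is covered by the tame morphisms $G \to B$.
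\end{definition}

Isometries into a fixed object are preordered by factorisation.

\begin{definition}
An isometry $m \colon M \to G$ is \emph{cocompact} when every directed set of isometries above $m$ that covers $G$ contains an isomorphism. A morphism $x \colon G \to B$ has \emph{compact support} when $xm=0$ for some cocompact $m$. An object $G$ is a \emph{locally compact generator} when every object $B$ is covered by the tame morphisms $G \to B$ with compact support.
\end{definition}

\section{Examples}\label{sec:examples}

This section shows that the axioms are necessary. For a complex C*-algebra $\alg$, let $\HMod$ be the category of right Hilbert $\alg$-modules~\cite{lance} and module maps of norm at most $1$, with the orthogonal direct sum.

\begin{definition}
An \emph{isometric localisation} of $\HMod$ is a full subcategory, closed under finite direct sums, whose inclusion has a left adjoint $L$ such that each unit $\theta \colon E \to LE$ preserves inner products.
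\end{definition}

\begin{example}
The category $\HMod$ is an isometric localisation of itself. If $\alg$ is a von Neumann algebra, the self-dual modules form one too, by Paschke's self-dual completion~\cite[Section~3]{paschke}.
\end{example}

\begin{proposition}\label{prop:necessary}
Any isometric localisation $\catC$ of $\HMod$ is Pythagorean, and $L\alg$ is a tame generator. Its isometries are the maps that preserve inner products.
\end{proposition}
\begin{proof}
By (F1), $f \perp g$ means that $\inprod{fx}{fx}+\inprod{gx}{gx} \leq \inprod{x}{x}$ for all $x$. So maps preserving inner products are isometries. Axiom (P1) is clear. For (P2) take $h(x,y)=(x+y,x-y)/\sqrt{2}$ and $\omega=i$. Then $f \boxplus g = (f+g)/2$, and $u=\sum_{n \geq 0} 2^{-n-1}f^n$ proves (P5).

Given $f \colon A \to B$, the form $\inprod{x}{y}-\inprod{fx}{fy}$ on $A$ is positive semidefinite. Divide out its null space and complete, to get $d \colon A \to D$ with dense range. Then $g \perp f$ exactly when $g$ factors through $d$, so $\theta d$ is a defect of $f$ in $\catC$. The map $(f,\theta d)$ preserves inner products, and $d=0$ if $f=1$. This proves (P3). If $f$ is an isometry, then $\theta d \perp 1$, so $d=0$ and $f$ preserves inner products. For (P4), apply $L$ to the completion of the directed union.

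An adjointable morphism $f$ of $\HMod$ is dilatable, because $(f,(1-f^*f)^{1/2})$ is split by its adjoint. This applies to the map $\hat{y} \colon \alg \to B$ given by $c \mapsto yc$, for $y \in B$ with $\|y\| \leq 1$. Functors preserve dilatability, so for $B$ in $\catC$ the extension $\tilde{y} \colon L\alg \to B$ of $\hat{y}$ is dilatable. It is tame because $f\tilde{y} = \widetilde{fy}$. An isometry through which all $\tilde{y}$ factor is surjective by (F3), and hence invertible.
\end{proof}

In particular, a set of morphisms of $\HMod$ covers $B$ exactly when their ranges span a dense submodule. For example, if $U \subseteq X$ is open, then $C_0(U) \to C_0(X)$ is cocompact exactly when $X \setminus U$ is compact.

\begin{proposition}\label{prop:necessarycompact}
The module $\alg$ is a locally compact generator of $\HMod$.
\end{proposition}
\begin{proof}
Let $b \in \alg$ be positive of norm at most $1$, and let $\varepsilon>0$. Form $(\varepsilon-b)_+$ in the unitisation of $\alg$, and let $M$ be the closure of $(\varepsilon-b)_+\alg$. Suppose a directed family of closed right ideals $M_j \supseteq M$ has dense union. Choose $j$ and $u \in M_j$ with $\|u-b\|<\varepsilon$. Since $b+(\varepsilon-b)_+ \geq \varepsilon$, the element $u+(\varepsilon-b)_+$ is invertible, and it multiplies $\alg$ into $M_j$. So $M_j=\alg$, and $M$ is cocompact.

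For $y \in B$ with $\|y\| \leq 1$, the tame morphism $c \mapsto y(b-\varepsilon)_+c$ vanishes on $M$. The ranges of these morphisms span a dense submodule of $B$.
\end{proof}

\begin{remark}\label{rem:adjointable}
In $\HMod$ the dilatable morphisms are exactly the adjointable ones. For if $rm=1$, then $r^\perp m \perp 1$ and so $r^\perp m=0$. As $(r,r^\perp)$ preserves inner products, $\inprod{mx}{y}=\inprod{x}{ry}$.
\end{remark}

\begin{remark}
Finite-dimensional Hilbert spaces satisfy all the axioms except (P4). Complex inner product spaces, not necessarily complete, satisfy all except (P5), which fails for the shift on finitely supported sequences. In both categories $\mathbb{C}$ is a locally compact generator, so neither axiom can be dropped.
\end{remark}

\section{Defects}\label{sec:defects}

From now on $\catC$ is Pythagorean. This section uses (P1) and (P3) to compare the sizes of morphisms.

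\begin{lemma}\label{lem:isometries}
Isometries have the following properties.
\begin{enumerate}
\item[(a)] They are closed under composition. If $nm$ is an isometry then so is $m$; in particular split monomorphisms are isometries.
\item[(b)] A morphism $m$ is an isometry if and only if $m^\perp=0$, that is, if and only if $k \perp m$ implies $k=0$.
\item[(c)] If $(g,k)$ is an isometry, then $k=\ell g^\perp$ for an isometry $\ell$. In particular any $f$ factors as $f=mf^{\perp\perp}$ for an isometry $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), closure under composition is immediate, and the rest holds because $mk \perp g$ implies $nmk \perp g$.

For (b), if $m$ is an isometry and $k \perp m$, then $k \perp 1$ and so $k=0$. Conversely, if $m^\perp=0$, then $\iota_1 m=(m,m^\perp)$ is an isometry, and hence so is $m$.

For (c), $k \perp g$ gives $k=\ell g^\perp$. The morphism $(1 \oplus (\ell,\ell^\perp))(g,g^\perp)$ shows that $\ell^\perp g^\perp \perp (g,k)$, so $\ell^\perp g^\perp=0$ by (b). Since $g^\perp$ is epic, $\ell^\perp=0$. The last claim follows by considering the isometry $(f^\perp,f)$.
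\end{proof}

For morphisms with a common domain, write $f \preceq g$ when $k \perp g$ implies $k \perp f$, and $f \sim g$ when $f \preceq g \preceq f$. Always $cf \preceq f$, and $mf \sim f$ if $m$ is an isometry. In particular $f \sim f^{\perp\perp}$.

\begin{lemma}\label{lem:order}
Let $f$ and $g$ have a common domain.
\begin{enumerate}
\item[(a)] $f \preceq g$ if and only if $f \perp g^\perp$, if and only if $f$ factors through $g^{\perp\perp}$.
\item[(b)] If $f \preceq g$, then $fk \preceq gk$.
\item[(c)] If $f \preceq g$ and $g \perp k$, then $f \perp k$ and $(f,k) \preceq (g,k)$.
\item[(d)] If $(f,k) \preceq (g,k)$, then $f \preceq g$.
\item[(e)] If $f \preceq g$, then $(f,k) \sim g$ for some $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the definition of defect, applied to $g$ and to $g^\perp$. For (b), write $f=cg^{\perp\perp}$ and $g=mg^{\perp\perp}$ with $m$ an isometry; then $fk \preceq g^{\perp\perp}k \sim gk$. For (c), if $l \perp (g,k)$ then $g \perp (k,l)$, so $f \perp (k,l)$, and so $l \perp (f,k)$.

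For (d), put $l=(g,k)^\perp$. Then $(g,(k,l))$ is an isometry, so $(k,l) \sim g^\perp$ by Lemma~\ref{lem:isometries}(c). By assumption $f \perp (k,l)$, and hence $f \perp g^\perp$.

For (e), put $k=(g^\perp,f)^\perp$. Then $(g^\perp,(f,k))$ is an isometry, and therefore $(f,k) \sim g^{\perp\perp} \sim g$.
\end{proof}

\section{Superposition}\label{sec:superposition}

Adding (P2) makes morphisms linear and their sizes quadratic. As in~\cite{hks}, we first pass from nonexpansive to bounded morphisms by localising. Put
\[
  a = p_1h\iota_1 \colon A \to A, \qquad w=h\iota_1, \qquad r=p_1h.
\]
These are natural in $A$, and $rw=1$. In particular $a$ commutes with all morphisms.

\begin{proposition}\label{prop:additive}
Formally inverting $a$ gives an additive category $\catD$ that contains $\catC$ as a subcategory with the same objects, and in which $\oplus$ is a biproduct. There
\[
  2a^2=1, \qquad \omega^2=-1, \qquad h=\begin{pmatrix} a & a \\ a & -a \end{pmatrix}, \qquad f \boxplus g = \tfrac{1}{2}(f+g).
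\]
\end{proposition}
\begin{proof}
Axiom (P2) gives $\tau w=w$ and $r\tau=r$. Hence $w=(a,a)$ and $r\iota_1=r\iota_2=a$. If $af=ag$, then $wf=wg$ and so $f=g$. Thus $a$ is monic. Let the morphisms of $\catD$ be the fractions $a^{-n}f$, with $a^{-n}f=a^{-k}g$ when $a^kf=a^ng$. Then $\catC \to \catD$ is faithful, and the injections and projections remain jointly epic and jointly monic.

If $f$ and $g$ in $\catC$ have a common domain, then $(f \oplus g)w$ has components $af$ and $ag$. If they have a common codomain, the same holds for $r(f \oplus g)$. Dividing by powers of $a$ shows that $\oplus$ is a biproduct in $\catD$. So $\catD$ is enriched in commutative monoids, and we may calculate with matrices. Three entries of $h$ equal $a$; call the last one $d$. Then $h^2=1$ gives $2a^2=1$ and $a(a+d)=0$. So $a^{-1}d$ is an additive inverse of $1$, and the remaining equations follow by matrix multiplication.
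\end{proof}

Every $f$ in $\catD$ has $a^nf \in \catC$ for all large $n$. Hence jointly epic families in $\catC$ remain so in $\catD$. The word `isometry' will always refer to morphisms of $\catC$.

\begin{proposition}\label{prop:forms}
For each object $A$ there is a partially ordered abelian group $Q(A)$, generated by elements $|f|^2$ for the morphisms $f$ of $\catD$ with domain $A$, with the following properties. We write $1$ for $|1_A|^2$.
\begin{enumerate}
\item[(a)] The positive elements are exactly the $|f|^2$, and $|f|^2=0$ only if $f=0$. For $f,g$ in $\catC$ we have $|f|^2 \leq |g|^2$ if and only if $f \preceq g$.
\item[(b)] $|(f,g)|^2=|f|^2+|g|^2$.
\item[(c)] Each $k \colon Z \to A$ in $\catD$ induces a monotone homomorphism $Q(A) \to Q(Z)$ with $|f|^2 \mapsto |fk|^2$.
\item[(d)] $|f|^2=|cf|^2+|c^\perp f|^2$ for $c$ in $\catC$.
\item[(e)] $f$ lies in $\catC$ if and only if $|f|^2 \leq 1$.
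\item[(f)] $2|af|^2=|f|^2$, and $|f+g|^2+|f-g|^2=2|f|^2+2|g|^2$.
\end{enumerate}
\end{proposition}
The group $Q(A)$ could a priori be large, which will not matter.
\begin{proof}
In $\catC$ we have $f \sim wf=(af,af)$. It follows that $f \preceq g$ if and only if $af \preceq ag$: one direction is Lemma~\ref{lem:order}(b), and the other is Lemma~\ref{lem:order}(c) applied twice. So we may extend $\preceq$ to $\catD$, by declaring $f \preceq g$ when $a^nf \preceq a^ng$ for large $n$.

Let $|f|^2$ be the $\sim$-class of $f$. By Lemma~\ref{lem:order}(c)--(e), formula (b) makes these classes into a cancellative commutative monoid, in which $f \preceq g$ exactly when $|f|^2+|k|^2=|g|^2$ for some $k$. If $f \preceq 0$, then $a^nf \perp 1$ for large $n$, so $f=0$. Let $Q(A)$ be the group of differences, with this monoid as positive cone. This gives (a) and (b). Part (c) follows from Lemma~\ref{lem:order}(b), and (d) holds because $(c,c^\perp)$ is an isometry.

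Any $f$ in $\catC$ has $f \preceq 1$. Conversely, suppose that $|f|^2 \leq 1$ and that $k=a^nf$ lies in $\catC$ for some $n \geq 1$. Then $k \preceq a^n \preceq a$ by (c). Since $a \perp a$, it follows that $k \perp k$. Hence $r(k,k)=2ak=a^{n-1}f$ lies in $\catC$, and (e) follows by induction.

Finally, the two equations of (f) follow from $wf \sim f$ and $h(f,g) \sim (f,g)$.
\end{proof}

By (c) and (f), doubling is invertible on $Q(A)$. The argument of Jordan and von Neumann~\cite{jordanvonneumann} now shows that
\[
  [f,g] = \tfrac{1}{4}\big(|f+g|^2-|f-g|^2\big)
\]
is a symmetric biadditive map $\catD(A,B) \times \catD(A,B) \to Q(A)$ with $[f,f]=|f|^2$.

\begin{lemma}\label{lem:retraction}
Let $c$ be a morphism of $\catC$.
\begin{enumerate}
\item[(a)] If $|ck|^2=|k|^2$ for all $k$ in a jointly epic family in $\catD$, then $c$ is an isometry.
\item[(b)] If $cm=1$ with $m$ in $\catC$, then $[mk,l]=[k,cl]$ for all $k$ and $l$ in $\catD$.
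\end{enumerate}
\end{lemma}
\begin{proof}
In (a), Proposition~\ref{prop:forms}(d) gives $c^\perp k=0$ for all those $k$, so $c^\perp=0$. In (b), $c^\perp m \perp 1$ and so $c^\perp m=0$. Polarising Proposition~\ref{prop:forms}(d) gives $[mk,l]=[cmk,cl]+[c^\perp mk,c^\perp l]=[k,cl]$.
\end{proof}

An isometry $m$ satisfies $|mk|^2=|k|^2$. So it is monic in $\catD$, and a morphism of $\catC$ that factors through it in $\catD$ also does so in $\catC$. We also get a version of Douglas' factorisation lemma~\cite{douglas}.

\begin{lemma}\label{lem:douglas}
Any $f$ in $\catD$ factors as $f=me$, where $m$ is an isometry, $e$ is epic in $\catD$, and every $k$ with $|k|^2 \leq |f|^2$ equals $ce$ for a unique $c$ in $\catC$. If $|k|^2=|f|^2$, then $c$ is an isometry.
\end{lemma}
\begin{proof}
Choose $n$ with $a^nf$ in $\catC$, put $e=a^{-n}(a^nf)^{\perp\perp}$, and take $m$ from Lemma~\ref{lem:isometries}(c). If $|k|^2 \leq |f|^2$, then $|a^nk|^2 \leq |a^nf|^2 \leq 1$. So $a^nk$ lies in $\catC$, and Lemma~\ref{lem:order}(a) provides $c$. The last claim is Lemma~\ref{lem:retraction}(a).
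\end{proof}

\section{Completeness}\label{sec:completeness}

So far everything has been algebraic. This section uses (P4) and (P5) to show that $\catC$ is the unit ball of a category enriched in Banach spaces.

\begin{lemma}\label{lem:seminorm}
The category $\catD$ is linear over $\mathbb{Q}(i)$, with $i=\omega$, and each $Q(A)$ is an ordered rational vector space. The formula
\[
  \|f\| = \inf\big\{ t \in \mathbb{Q}_{>0} \;\big|\; |f|^2 \leq t^2 \big\}
\]
defines a submultiplicative seminorm. If $f_0,\ldots,f_N \colon A \to B$ have $\sum \|f_n\|^2<1$, then the row $(f_0 \,\cdots\, f_N) \colon A^{N+1} \to B$ lies in $\catC$.
\end{lemma}
\begin{proof}
Since $\catC$ is closed under $\boxplus$, it contains the dyadic multiples of identities between $0$ and $1$. Given an integer $n \geq 1$, choose $k$ with $1 \leq n/2^k<2$. Axiom (P5) says that $2-f$ has a right inverse for every endomorphism $f$ in $\catC$. Taking $f=2-n/2^k$ shows that $n$ is invertible in $\catD$. By Proposition~\ref{prop:forms}(c), $|f|^2 \mapsto |f/n|^2$ is a monotone inverse to multiplication by $n^2$ on $Q(A)$. This proves the first claim.

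Expanding $|tf \mp g|^2 \geq 0$ gives
\begin{equation}\label{eq:amgm}
  \pm 2[f,g] \leq t|f|^2+t^{-1}|g|^2 \qquad (t \in \mathbb{Q}_{>0}).
\end{equation}
Let $\mu_n$ be finitely many positive rationals with $\sum \mu_n \leq 1$. Applying~\eqref{eq:amgm} to each $[g_n,g_l]$ with $t=\mu_l/\mu_n$ gives
\begin{equation}\label{eq:convex}
  \Big|\sum g_n\Big|^2 \leq \sum \mu_n^{-1}|g_n|^2.
\end{equation}
If $|f|^2 \leq s^2$ and $|g|^2 \leq t^2$, the weights $s/(s+t)$ and $t/(s+t)$ yield $|f+g|^2 \leq (s+t)^2$. This is the triangle inequality. As $\omega$ is an isometry, $[f,if]=[if,-f]$, so this element vanishes and $|\lambda f|^2=|\lambda|^2|f|^2$ for $\lambda \in \mathbb{Q}(i)$. The seminorm is finite because $2^{-n}f \in \catC$ for large $n$. It is submultiplicative because $|f|^2 \leq t^2$ implies $|fk|^2 \leq t^2|k|^2$.

For the last claim choose rationals $t_n>\|f_n\|$ with $\sum t_n^2 \leq 1$. Then~\eqref{eq:convex} gives $|\sum f_np_n|^2 \leq \sum t_n^{-2}|f_np_n|^2 \leq \sum |p_n|^2=1$.
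\end{proof}

\begin{theorem}\label{thm:banach}
Each $\catD(A,B)$ is a complex Banach space, and $\catC(A,B)$ is its closed unit ball.
\end{theorem}
\begin{proof}
Let $H$ be the colimit of the inclusions $A \to A^2 \to A^3 \to \cdots$ of initial summands. It comes with jointly epic isometries $e_0,e_1,\ldots \colon A \to H$. The universal property gives morphisms $T \colon H \to H$ and $q \colon H \to A$ in $\catC$ with
\[
  Te_n=e_{n+1}, \qquad qe_0=1, \qquad qT=0.
\]
By Lemma~\ref{lem:retraction}(a), $T$ is an isometry.

Put $\alpha=\frac{12}{13}$ and $\beta=\frac{5}{13}$, so that $\alpha^2+\beta^2=1$ and $2\beta T \in \catC$. By (P5), $1-\beta T$ has a right inverse. So there is $v \colon A \to H$ in $\catD$ with
\begin{equation}\label{eq:geometric}
  v = \alpha e_0+\beta Tv.
\end{equation}
By Lemma~\ref{lem:retraction}(b), $[e_0,Tv]=[1,qTv]=0$. Therefore $|v|^2=\alpha^2+\beta^2|v|^2$. It follows that $|v|^2=1$, and so $v$ lies in $\catC$.

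Now let $f_n \colon A \to B$ be a sequence with $\sum_{n \leq N}\|f_n\|^2<1$ for all $N$. By Lemma~\ref{lem:seminorm} there is $\varphi \colon H \to B$ in $\catC$ with $\varphi e_n=f_n$. Iterating~\eqref{eq:geometric} gives
\begin{equation}\label{eq:series}
  \Big\| \varphi v - \sum_{n<N} \alpha\beta^nf_n \Big\| = \|\beta^N\varphi T^Nv\| \leq \beta^N.
\end{equation}
We apply this construction three times.

First, suppose $\|f\|=0$, and take $f_n=\beta^{-n}f$. Then $\beta\varphi T=\varphi$, because the two agree on each $e_n$. So~\eqref{eq:geometric} gives $\varphi v=\alpha f+\varphi v$, and $f=0$. Thus the seminorm is a norm.

Second, suppose $\|g_n\| \leq 2^{-n-1}\alpha\beta^n$, and take $f_n=g_n/(\alpha\beta^n)$. Then $\sum g_n$ converges by~\eqref{eq:series}. Every Cauchy sequence has a subsequence whose successive differences are this small, so $\catD(A,B)$ is complete. The action of $\mathbb{Q}(i)$ therefore extends to $\mathbb{C}$.

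Third, suppose $\|f\| \leq 1$, and take $f_n=\alpha\beta^nf$. Since $\sum \alpha^2\beta^{2n}=1$, \eqref{eq:series} shows that $f=\varphi v$, which lies in $\catC$. Conversely, morphisms of $\catC$ have norm at most $1$ by Proposition~\ref{prop:forms}(e).
\end{proof}

\begin{corollary}\label{cor:closed}
The morphisms $A \to B$ of $\catD$ that factor through a given isometry $m \colon M \to B$ form a closed subspace.
\end{corollary}
\begin{proof}
Composition with $m$ preserves norms, and $\catD(A,M)$ is complete.
\end{proof}

\section{Adjoints}\label{sec:adjoints}

The forms $[-,-]$ tell us which morphisms should have adjoints.

\begin{definition}
A morphism $f \colon A \to B$ of $\catD$ is \emph{adjointable} when there is $f^\dagger \colon B \to A$ with $[fk,l]=[k,f^\dagger l]$ for all objects $Z$ and all $k \colon Z \to A$ and $l \colon Z \to B$. Write $\catD^\dagger(A,B)$ for the set of these morphisms.
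\end{definition}

If $[k,dl]=0$ for all $k$ and $l$, then taking $k=d$ and $l=1$ shows that $d=0$. So adjoints are unique. It follows that $\catD^\dagger$ is a $\mathbb{Q}$-linear subcategory on which $\dagger$ is a contravariant involution. By Lemma~\ref{lem:retraction}(b), any split monomorphism of $\catC$ has its retraction as adjoint. Hence dilatable morphisms are adjointable, $\iota_k^\dagger=p_k$, and $i^\dagger=-i$.

\begin{proposition}\label{prop:cstar}
The category $\catD^\dagger$ is a C*-category: each $\catD^\dagger(A,A)$ is a unital C*-algebra, over which each $\catD^\dagger(A,B)$ is a Hilbert module with $\inprod{f}{g}=f^\dagger g$, and with norm that of $\catD(A,B)$. For adjointable $f$ and $g$ with a common domain,
\begin{equation}\label{eq:compare}
  f^\dagger f \leq g^\dagger g \implies |f|^2 \leq |g|^2,
  \qquad
  f^\dagger f=g^\dagger g \iff |f|^2=|g|^2.
\end{equation}
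\end{proposition}
\begin{proof}
Let $t$ be a positive rational with $t^2>\|f^\dagger f\|$. By~\eqref{eq:amgm},
\[
  |f|^2=[1,f^\dagger f] \leq \tfrac{1}{2}\big(t^2+t^{-2}|f^\dagger f|^2\big) \leq t^2.
\]
So $\|f\|^2 \leq \|f^\dagger f\| \leq \|f^\dagger\|\|f\|$. By symmetry $\|f^\dagger\|=\|f\|$, and $\|f^\dagger f\|=\|f\|^2$.

Suppose adjointable morphisms $f_n$ converge to $f$. Then $f_n^\dagger$ converges to some $g$. Fix $k$ and $l$, and consider
\[
  q=[fk,l]-[k,gl]=[(f-f_n)k,l]-[k,(g-f_n^\dagger)l].
\]
By~\eqref{eq:amgm}, $\pm q \leq \varepsilon$ for every rational $\varepsilon>0$. So $1+q$ is positive, say $1+q=|u|^2$, and $\|u\| \leq 1$. Theorem~\ref{thm:banach} puts $u$ in $\catC$, whence $q \leq 0$. Similarly $-q \leq 0$. Thus $g=f^\dagger$. So $\catD^\dagger(A,B)$ is a closed complex subspace, and $\dagger$ is conjugate linear.

It follows that each $\catD^\dagger(A,A)$ is a C*-algebra. The element $f^\dagger f$ is positive, because the embedding into $\catD^\dagger(A \oplus B,A \oplus B)$ sends it to $z^\dagger z$ for $z=\iota_2fp_1$.

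If $g^\dagger g-f^\dagger f=c^\dagger c$, then applying $[1,-]$ gives $|g|^2=|f|^2+|c|^2$. Conversely, if $|f|^2=|g|^2$, then $[fk,fl]=[gk,gl]$ for all $k,l$ by Proposition~\ref{prop:forms}(c) and polarisation. So $f^\dagger f=g^\dagger g$.
\end{proof}

\section{Representation}\label{sec:representation}

This section builds objects from their generators, and so represents them as Hilbert modules. The definition of covering applies unchanged to sets of morphisms of $\catD$.

Let $\mathcal{F}$ be a set of morphisms of $\catD$ into $B$. For finite $F \subseteq \mathcal{F}$, let $x_F$ be the row whose entries are the members of $F$, and factor it as $x_F=m_Fe_F$ by Lemma~\ref{lem:douglas}.

\begin{lemma}\label{lem:image}
The isometries $m_F$ form a directed diagram. The morphism $\im\mathcal{F}$ from its colimit to $B$ is the least isometry through which all members of $\mathcal{F}$ factor. If $g \colon B \to C$ is in $\catD$, and $gf$ factors through an isometry $n$ for all $f \in \mathcal{F}$, then so does $g \circ \im\mathcal{F}$.
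\end{lemma}
\begin{proof}
Let $g$ and $n$ be as stated. After rescaling, $g$ lies in $\catC$. Write $gx_F=nk$. Then $|k|^2 \leq |x_F|^2$, so $k=c_Fe_F$ with $c_F$ in $\catC$, and $gm_F=nc_F$.

Taking $g=1$ and $n=m_{F'}$ for $F' \supseteq F$ gives the connecting morphisms of the diagram, which are isometries by Lemma~\ref{lem:isometries}(a). The morphism $\im\mathcal{F}$ is an isometry by Lemma~\ref{lem:retraction}(a). For general $g$ the $c_F$ form a cocone, because $n$ is monic, and this gives the required factorisation. The case $g=1$ shows minimality.
\end{proof}

So $\mathcal{F}$ covers $B$ exactly when $\im\mathcal{F}$ is invertible. The last claim of the lemma shows that covers compose: if some morphisms $B_j \to C$ cover $C$, and each $B_j$ is covered in turn, then the composites cover $C$. Taking $n \colon 0 \to C$ shows that covers are jointly epic.

Fix an object $G$ and a class $\mathcal{T}$ of tame morphisms out of $G$, such that each object is covered by the members of $\mathcal{T}$ into it. Let $R=\catD^\dagger(G,G)$, and let $\alg \subseteq R$ be the closed two-sided ideal generated by the elements $x^\dagger x$ for $x \in \mathcal{T}$. By (F3),
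\[
  \Gamma B=\{x \in \catD^\dagger(G,B) \mid x^\dagger x \in \alg\}
\]
is a Hilbert $\alg$-module. It covers $B$, since it contains the members of $\mathcal{T}$ into $B$.

\begin{lemma}\label{lem:functor}
If $f \in \catD(G,B)$ and $k \in \alg$, then $fk \in \Gamma B$. Composition makes $\Gamma$ a functor $\catC \to \HMod$ that preserves direct sums.
\end{lemma}
\begin{proof}
The elements $k \in R$ such that $fk$ is adjointable for all $f$ in $\catD$ form a closed two-sided ideal. It contains $x^\dagger x$ when $x$ is tame, so it contains $\alg$. Write $k \in \alg$ as $k_1k_2$ with $k_1,k_2 \in \alg$. Then $(fk)^\dagger fk=k_2^\dagger(fk_1)^\dagger(fk_1)k_2$ lies in $\alg$.

By (F3) any $x \in \Gamma B$ has the form $x'k$ with $k \in \alg$. So $gx=(gx')k \in \Gamma C$ for all $g \colon B \to C$. Finally, $x \mapsto (p_1x,p_2x)$ is a unitary $\Gamma(B \oplus C) \to \Gamma B \oplus \Gamma C$, because $p_k^\dagger=\iota_k$.
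\end{proof}

\begin{lemma}\label{lem:extension}
Let $\theta \colon E \to \Gamma B$ be a morphism of $\HMod$ that preserves inner products and whose range covers $B$. Then every morphism $\psi \colon E \to \Gamma C$ equals $\Gamma(f)\theta$ for a unique $f \colon B \to C$ in $\catC$.
\end{lemma}
\begin{proof}
For finite $F \subseteq E$, let $x_F \colon G^F \to B$ and $y_F \colon G^F \to C$ be the rows with entries $\theta(x)$ and $\psi(x)$ for $x \in F$. Applying (F1) to $\psi$ and $\sum_{x \in F} xk_x$ shows that $k^\dagger(x_F^\dagger x_F-y_F^\dagger y_F)k \geq 0$ for all columns $k \in \alg^F$. So $y_F^\dagger y_F \leq x_F^\dagger x_F$ by (F2), and $|y_F|^2 \leq |x_F|^2$ by~\eqref{eq:compare}.

Factor $x_F=m_Fe_F$. By Lemma~\ref{lem:douglas} there is $f_F$ in $\catC$ with $f_Fe_F=y_F$. These form a cocone because each $e_F$ is epic. By Lemma~\ref{lem:image} the $m_F$ form a colimit, which provides $f$. It is unique because covers are jointly epic.
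\end{proof}

\begin{lemma}\label{lem:realisation}
For every Hilbert $\alg$-module $E$ there are an object $LE$ and a module map $\theta \colon E \to \Gamma LE$ that preserves inner products and whose range covers $LE$.
\end{lemma}
\begin{proof}
For finite $F \subseteq E$, the Gram matrix $g_F=(\inprod{x}{y})_{x,y \in F}$ is a positive element of $\catD^\dagger(G^F,G^F)$ by (F2). Let $e_F \colon G^F \to B_F$ be the epic part of $g_F^{1/2}$ from Lemma~\ref{lem:douglas}. For $F \subseteq F'$, the inclusion $\iota \colon G^F \to G^{F'}$ satisfies $\iota^\dagger g_{F'}\iota=g_F$, so $|e_{F'}\iota|^2=|e_F|^2$ by~\eqref{eq:compare}. Hence there is a unique isometry $c \colon B_F \to B_{F'}$ with $ce_F=e_{F'}\iota$.

Let $j_F \colon B_F \to LE$ be the colimit of this diagram, and put $x_F=j_Fe_F$. The entry of this row at $x \in F$ does not depend on $F$; call it $\theta(x)$. By construction $|x_F|^2=|g_F^{1/2}|^2$.

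Regard $E$ as an $R$-module by (F3). If $\sum_{x \in F} xk_x=0$ for a column $k \in R^F$, then $k^\dagger g_Fk=0$, so $|x_Fk|^2=|g_F^{1/2}k|^2=0$, and so $\sum \theta(x)k_x=0$. Thus $\theta$ is $R$-linear. Writing $x=x'k$ with $k \in \alg$, Lemma~\ref{lem:functor} shows that $\theta(x)=\theta(x')k$ lies in $\Gamma LE$. Hence $x_F$ is adjointable, and $x_F^\dagger x_F=g_F$ by~\eqref{eq:compare}. That is, $\theta$ preserves inner products.

Finally, suppose all $\theta(x)$ factor through an isometry $n$, say $x_F=nk_F$. Then $k_F=c_Fe_F$ with $c_F$ in $\catC$ by Lemma~\ref{lem:douglas}, and $j_F=nc_F$. The cocone $c_F$ induces a section of $n$, so $n$ is invertible.
\end{proof}

This gives the analogue of the theorems of Giraud and Gabriel--Popescu.

\begin{theorem}\label{thm:giraud}
A symmetric monoidal category $(\catC,\oplus,0)$ is equivalent to an isometric localisation of $\HMod$ for some C*-algebra $\alg$ if and only if it is Pythagorean and has a tame generator.
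\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Conversely, let $\mathcal{T}$ consist of all tame morphisms out of the generator. Lemma~\ref{lem:extension} with $\theta$ the identity shows that $\Gamma$ is full and faithful. With $\theta$ as in Lemma~\ref{lem:realisation}, it shows that $L$ is left adjoint to $\Gamma$ with unit $\theta$. By Lemma~\ref{lem:functor}, $\Gamma$ preserves direct sums.
\end{proof}

\section{Compact support}\label{sec:support}

It remains to see when the localisation is trivial, that is, when covering forces density in norm. In this section $G$ is a locally compact generator, $\mathcal{T}$ consists of the tame morphisms out of $G$ with compact support, and $R$, $\alg$ and $\Gamma$ are as before. By Corollary~\ref{cor:closed}, the elements of $R$ that factor through a given isometry into $G$ form a closed right ideal.

The next lemma is where cocompactness is used. Its convex set $V$ is familiar from the excision of pure states~\cite{excision}.

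\begin{lemma}\label{lem:state}
Let $m \colon M \to G$ be cocompact, let $\rho$ be a unital representation of $R$ on a Hilbert space, and let $\eta$ be a unit vector. Suppose that
\[
  V=\{v \in R \mid 0 \leq v \leq 1,\ vm=0,\ \rho(v)\eta=\eta\}
\]
is nonempty. Then $N=\{c \in R \mid \rho(c^\dagger)\eta=0\}$ does not cover $G$.
\end{lemma}
\begin{proof}
Suppose it does. We first show that the morphisms $1-v$ for $v \in V$ cover $G$ too. Let $J$ be any closed right ideal containing them. Take $v \in V$, and $c \in N$ with $\|c\| \leq 1$. Then $v'=v(1-cc^\dagger)v$ lies in $V$, and
\[
  (vc)(vc)^\dagger \leq 1-v^2+vcc^\dagger v=1-v'.
\]
So $vc \in J$ by (F4), and $c=vc+(1-v)c \in J$. Thus $N \subseteq J$, which proves the claim.

Since $V$ is convex, (F4) shows that the isometries $\im\{1-v\}$ form a directed set. Each lies above $m$, because $(1-v)m=m$. By cocompactness a single morphism $b=1-v$ covers $G$.

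For $0<\delta<1$ put $b_\delta=(b-\delta)_+$. From $bm=m$, polynomial approximation gives $b_\delta m=(1-\delta)m$, so $\im\{b_\delta\}$ lies above $m$. These isometries increase as $\delta$ decreases, by (F4). They cover $G$ because $b_\delta \to b$. By cocompactness again, a single $b_\delta$ covers $G$, and is therefore epic. But $(\delta-b)_+b_\delta=0$, whereas $\rho((\delta-b)_+)\eta=\delta\eta \neq 0$. This is a contradiction.
\end{proof}

We now separate submodules by pure states, as in the local--global principle of Pierrot~\cite{pierrot} and Kaad and Lesch~\cite{kaadlesch}.

\begin{proposition}\label{prop:dense}
A closed submodule $E \subseteq \Gamma B$ that covers $B$ is all of $\Gamma B$.
\end{proposition}
\begin{proof}
Suppose $E \neq \Gamma B$. Regard adjointable morphisms between $G$ and $B$ as corners of the C*-algebra $\mathcal{L}=\catD^\dagger(G \oplus B,G \oplus B)$. Let $\mathcal{K} \subseteq \mathcal{L}$ be the closed span of all $xy^\dagger$ with $x,y \in \Gamma B$. This is a C*-subalgebra, and the closed span $J$ of those with $x \in E$ is a right ideal in it. It is proper, because $J \cdot \Gamma B \subseteq E$ while $\mathcal{K} \cdot \Gamma B=\Gamma B$ by (F3).

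By (F5) a pure state of $\mathcal{K}$ vanishes on $J$ and extends to a pure state of $\mathcal{L}$. Let $\rho$ be the corresponding irreducible representation, with cyclic unit vector $\xi$. Then $\rho(1_B)\xi=\xi$, and
\[
  \rho(x^\dagger)\xi=0 \quad \text{for all } x \in E.
\]
As the state does not vanish on $\mathcal{K}$, some $y \in \Gamma B$ has $\rho(y^\dagger y) \neq 0$. So $\rho$ does not vanish on $\alg$, and hence not on all its generators. This gives a positive $k \in R$ and a cocompact $m$ with $\rho(k) \neq 0$ and $km=0$.

Choose $\varepsilon>0$ and a unit vector $\eta$ in the spectral subspace of $\rho(k)$ for $[\varepsilon,\infty)$. Then $\rho(1_G)\eta=\eta$, and $v=\min(1,k/\varepsilon)$ satisfies $vm=0$ and $\rho(v)\eta=\eta$. Apply Lemma~\ref{lem:state} to the representation of $R$ on the range of $\rho(1_G)$. It says that $N=\{c \in R \mid \rho(c^\dagger)\eta=0\}$ does not cover $G$.

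On the other hand, $\eta$ and $\xi$ are orthogonal unit vectors, so by (F6) a self-adjoint element of $\mathcal{L}$ exchanges them. Its corner $z \colon G \to B$ satisfies $\rho(z)\eta=\xi$ and $\rho(z^\dagger)\xi=\eta$. Therefore $1-z^\dagger z \in N$, and $z^\dagger x \in N$ for all $x \in E$. Since $E$ covers $B$, Lemma~\ref{lem:image} shows that $z^\dagger$ factors through $\im N$. Hence so does $1=(1-z^\dagger z)+z^\dagger z$. Thus $N$ covers $G$, a contradiction.
\end{proof}

We can now characterise the categories of Hilbert modules.

\begin{theorem}\label{thm:main}
A symmetric monoidal category $(\catC,\oplus,0)$ is equivalent to $\HMod$ for some C*-algebra $\alg$ if and only if it is Pythagorean and has a locally compact generator.
\end{theorem}
\begin{proof}
Necessity follows from Propositions~\ref{prop:necessary} and~\ref{prop:necessarycompact}. Conversely, $\Gamma$ is full, faithful, and preserves direct sums, by Lemmas~\ref{lem:functor} and~\ref{lem:extension}. The map $\theta \colon E \to \Gamma LE$ of Lemma~\ref{lem:realisation} has closed range that covers $LE$, so it is unitary by Proposition~\ref{prop:dense}. Thus $\Gamma$ is essentially surjective.
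\end{proof}

For unital algebras the condition on the generator simplifies.

\begin{corollary}
A Pythagorean category is equivalent to $\HMod$ for a unital C*-algebra $\alg$ if and only if it has an object $G$ such that isometries out of $G$ split, morphisms out of $G$ cover every object, and $0 \to G$ is cocompact.
\end{corollary}
\begin{proof}
Under these conditions every morphism $x=p_1(x,x^\perp)$ out of $G$ is dilatable, hence tame, and has compact support. So $1 \in \alg$. Conversely, if $\alg$ is unital, then all morphisms out of $G=\alg$ are adjointable, and a dense right ideal contains $1$.
\end{proof}

\section{Tensor products}\label{sec:tensor}

Finally we return to tensor topology. Let $\catC$ be Pythagorean, with a further braided monoidal structure $(\otimes,I)$, whose unitors we suppress. A \emph{subunit} is a subobject $s \colon S \rightarrowtail I$ for which $s \otimes S$ is invertible~\cite[Definition~2.1]{tensortopology}. Subunits form a partially ordered class $\ISub(\catC)$ with largest element $1$. Write $s \ll 1$ when every directed set of subunits with supremum $1$ has a member above $s$. Consider the following conditions.
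\begin{enumerate}
\item[(T1)] Each functor $A \otimes (-)$ preserves the zero object, direct sums, defects, and colimits of directed diagrams of isometries.
\item[(T2)] Isometries out of $I$ split, and morphisms out of $I$ cover every object.
\item[(T3)] The subunits $s \ll 1$ have supremum $1$.
\end{enumerate}
Preserving direct sums means that $(A \otimes p_1,A \otimes p_2)$ exists and is invertible. By Lemma~\ref{lem:isometries}(b), (T1) implies that $A \otimes (-)$ preserves isometries.

\begin{lemma}\label{lem:tensor}
Assume (T1) and (T2). Then $\otimes$ extends to a biadditive braided monoidal structure on $\catD$, and $A \otimes (-)$ preserves covers. All morphisms of $\catC$ out of $I$ are tame. All morphisms $x,y$ of $\catD$ out of $I$ are adjointable, with $(x \otimes y)^\dagger=x^\dagger \otimes y^\dagger$. In particular $R=\catD(I,I)$ is a commutative C*-algebra.
\end{lemma}
\begin{proof}
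The morphisms $a_A$ and $a_I \otimes A$ agree on every $x \colon I \to A$, and so are equal. Using the braiding, $a_A \otimes B=a_{A \otimes B}=A \otimes a_B$. Therefore $\otimes$ extends to fractions. It preserves biproducts in each variable, so it is biadditive. By (T1), $A \otimes (-)$ preserves each step in the construction of $\im\mathcal{F}$, and hence preserves covers.

Any $x \colon I \to A$ in $\catC$ equals $p_1(x,x^\perp)$, so it is dilatable by (T2). As this holds for all $A$, it is tame. The adjoint of a dilatable morphism is the composite of its splittings, and tensor products of splittings are splittings. This gives the formula for adjoints, which extends to $\catD$ by rational rescaling. The scalars of any monoidal category commute.
\end{proof}

\begin{lemma}\label{lem:subunits}
Assume (T1) and (T2). The subunits are exactly the isometries into $I$. So a set of subunits has supremum $1$ if and only if it covers $I$.
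\end{lemma}
\begin{proof}
Let $s \colon S \to I$ and $x \colon I \to S$ be in $\catC$, and put $g=sx \in R$. For $c \in R$,
\begin{equation}\label{eq:subunit}
  (s \otimes S)(xc \otimes x)=xgc.
\end{equation}

Suppose $s$ is an isometry. Then $s \otimes S$ is one too, and $x^\dagger x=g^\dagger g$ by~\eqref{eq:compare}. For $c=g^\dagger(g^\dagger g+\varepsilon)^{-1}$ we get $\|x-xgc\|^2 \leq \varepsilon$. So $x$ factors through $s \otimes S$ by~\eqref{eq:subunit} and Corollary~\ref{cor:closed}. The morphisms $x$ cover $S$, so $s \otimes S$ is invertible.

Conversely, suppose $s$ is a subunit. Then $s \otimes S$ is an isometry, so~\eqref{eq:subunit} with $c=1$ gives $(x^\dagger x)^2=x^\dagger x\,g^\dagger g$. Put $d=s^\perp x$. Since $(s,s^\perp)$ is an isometry, $x^\dagger x=g^\dagger g+d^\dagger d$. Hence $(g^\dagger g+d^\dagger d)d^\dagger d=0$ in the commutative C*-algebra $R$, and so $d=0$. As $x$ was arbitrary, $s^\perp=0$.
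\end{proof}

\begin{theorem}\label{thm:tensor}
A braided monoidal category $(\catC,\otimes,I)$ is braided monoidally equivalent to $\HModc$ for some locally compact Hausdorff space $X$ if and only if it admits a Pythagorean structure $\oplus$ satisfying (T1)--(T3). The equivalence can be chosen to preserve $\oplus$, and $\ISub(\catC)$ is then the frame of open subsets of $X$.
\end{theorem}
\begin{proof}
We first check the conditions in $\HModc$. Tensoring with a module preserves direct sums, maps that preserve inner products, maps with dense range, and completed directed unions. The defect of $f$ is characterised as a map $d$ with dense range such that $(f,d)$ preserves inner products. This gives (T1). Let $f \colon C_0(X) \to B$ be a morphism, and write $y \in B$ as $y'k$ by (F3). Commutativity gives $\inprod{f(c)}{y}=c^*\inprod{f(k^*)}{y'}$ for all $c$, so $f$ is adjointable. Hence isometries out of $C_0(X)$ split, and (T2) follows with Proposition~\ref{prop:necessary}. By Lemma~\ref{lem:subunits} the subunits are the closed ideals, that is, the open subsets of $X$, as in~\cite[Section~3]{tensortopology}. The relatively compact ones prove (T3).

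Conversely, assume (T1)--(T3). We show that $I$ is a locally compact generator. Let $s \ll 1$, let $y \colon I \to S$ be in $\catC$, and put $g=sy$ and $b=gg^\dagger$. For $\varepsilon>0$ let $m=\im\{(\varepsilon-b)_+\}$. The invertible scalar $b+(\varepsilon-b)_+$ factors through any subunit above both $s$ and $m$, so such a subunit is $1$. Because $s \ll 1$, Lemma~\ref{lem:subunits} now shows that $m$ is cocompact. The scalar
\[
  g_\varepsilon=g\,(b-\varepsilon)_+\max(b,\varepsilon)^{-1}
\]
lies in $\catC$ and annihilates $(\varepsilon-b)_+$. So $g_\varepsilon m=0$ by Lemma~\ref{lem:image}, and $g_\varepsilon$ has compact support. Moreover $\|g-g_\varepsilon\|^2 \leq \varepsilon$. The morphisms $g$ cover $I$ by (T2) and (T3), and hence so do the $g_\varepsilon$ by Corollary~\ref{cor:closed}. Therefore any object $B$ is covered by the composites $xg_\varepsilon$ for $x \colon I \to B$, which are tame and have compact support.

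The proof of Theorem~\ref{thm:main} now gives an equivalence $\Gamma \colon \catC \to \HMod$ with $\Gamma I=\alg \subseteq R$. So $\alg$ is commutative, and $\alg=C_0(X)$ by Gelfand duality. For $x,x' \in \Gamma A$ and $y,y' \in \Gamma B$, Lemma~\ref{lem:tensor} gives
\[
  (x \otimes y)^\dagger(x' \otimes y')=(x^\dagger x')(y^\dagger y').
\]
Hence the $R$-bilinear map $(x,y) \mapsto x \otimes y$ induces a natural map
\[
  \Gamma A \otimes \Gamma B \to \Gamma(A \otimes B)
\]
that preserves inner products. The morphisms $A \otimes y$ cover $A \otimes B$, and the morphisms $x$ cover $A$, so its range covers $A \otimes B$. By Proposition~\ref{prop:dense} it is unitary. Compatibility with associators, unitors and braidings can be checked on elementary tensors. There it follows from their naturality in $\catD$, as the braiding on $I \otimes I$ is the identity. So $\Gamma$ is a braided monoidal equivalence, and therefore identifies the subunits of $\catC$ with those of $\HModc$.
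\end{proof}

A Hausdorff space is determined by its frame of open sets, so $X$ is unique up to homeomorphism. Topological properties of $X$ thus become conditions on subunits. We record the two simplest; in both, (T3) is automatic.

\begin{corollary}
Let $\catC$ be Pythagorean, with a braided monoidal structure satisfying (T1) and (T2).
\begin{enumerate}
\item[(a)] It is monoidally equivalent to $\cat{Hilb}_{C(X)}$ for a compact Hausdorff space $X$ if and only if $1 \ll 1$.
\item[(b)] It is monoidally equivalent to the category of complex Hilbert spaces and nonexpansive linear maps if and only if it has exactly two subunits.
\end{enumerate}
\end{corollary}
\begin{proof}
A locally compact Hausdorff space is compact exactly when $1 \ll 1$ in its frame of open sets, and is a point exactly when it has two open sets.
\end{proof}

\appendix
\section{Facts about C*-algebras}\label{sec:facts}

Besides continuous functional calculus, the spectral theorem, Gelfand duality and the GNS construction, we use the following standard results.
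\begin{enumerate}
\item[(F1)] A module map $f$ between Hilbert $\alg$-modules has norm at most $1$ if and only if $\inprod{fx}{fx} \leq \inprod{x}{x}$ for all $x$~\cite[Theorem~2.8]{paschke}.
\item[(F2)] A matrix $g \in M_n(\alg)$ is positive if and only if $\sum_{j,l} k_j^*g_{jl}k_l \geq 0$ for all $k_1,\ldots,k_n \in \alg$. In particular Gram matrices are positive~\cite[Lemmas~4.1 and~4.2]{lance}.
\item[(F3)] Every element of a Hilbert module has the form $y\inprod{y}{y}$~\cite[Proposition~2.31]{raeburnwilliams}. If $\alg$ is a closed ideal of a C*-algebra $R$, then any Hilbert $\alg$-module is a Hilbert $R$-module via $(xk)c=x(kc)$. In any Hilbert $R$-module, the elements $x$ with $\inprod{x}{x} \in \alg$ form a Hilbert $\alg$-module~\cite[Lemma~3.23]{raeburnwilliams}.
\item[(F4)] If $J$ is a closed right ideal of a C*-algebra and $cc^* \leq b \in J$, then $c \in J$. In particular $0 \leq b' \leq b \in J$ implies $b' \in J$. Indeed $\|c-b(b+\varepsilon)^{-1}c\|^2 \leq \varepsilon$.
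\item[(F5)] Every proper closed right ideal of a C*-algebra is annihilated by a pure state, and every pure state of a C*-subalgebra extends to a pure state of the whole algebra~\cite[Theorems~5.3.3 and~5.1.13]{murphy}.
\item[(F6)] Kadison's transitivity theorem: if $\rho$ is an irreducible representation on $\mathcal{H}$, then any self-adjoint bounded operator on $\mathcal{H}$ agrees, on any given finite-dimensional subspace, with $\rho(t)$ for some self-adjoint $t$~\cite[Theorem~2.7.5]{pedersen}.
\end{enumerate}

\end{document}
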